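# A bounded differences proof of the convergence theorem for interacting Markov chain Monte Carlo methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Del Moral and Doucet on interacting Markov chain Monte Carlo methods. It covers the mean error bounds and the exponential estimate on path space, and the estimate that is uniform in the level. The argument rests on one lemma, which bounds the effect of changing a single sample, and it uses no Poisson equation. The exponential estimate is obtained at every time and without the finite support condition of the original theorem.

## 1. Introduction

### 1.1. Nonlinear measure-valued equations

Consider probability measures $\pi^{(l)}$ on measurable spaces $S^{(l)}$, $l\ge0$, linked by a recursion

$$\pi^{(l)}=\Phi_l(\pi^{(l-1)}).$$

The basic example is the Feynman–Kac transformation, in which $\Phi_l$ reweights a measure by a potential and then applies a Markov transition [7]. The interacting Markov chain Monte Carlo (i-MCMC) method of Del Moral and Doucet [8] approximates the $\pi^{(l)}$ by running one chain at each level $l$, driven by the occupation measure of the chain below it. Their Theorem 1.1 gives the rate at which the occupation measures converge. The purpose of this article is to prove that theorem by a more elementary route.

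### 1.2. Self-interacting chains and bounded differences

The method grew out of the self-interacting chains of Del Moral and Miclo [9]. The proof in [8] solves a Poisson equation for each frozen transition and estimates how the solution depends on the driving measure. It then iterates the invariant measure mapping on the product space, and runs a separate argument for the exponential estimate. The Poisson equation is also the main tool in [6], which treats a Metropolis–Hastings version of the method, and in much of the theory of adaptive algorithms [1, 11]; see [15] for a streamlined account. Central limit theorems are proved in [4, 5] under a first order expansion of $\Phi_l$. Convergence rates for the marginal laws of particular samplers are given in [2].

We use bounded differences instead. For a single Markov chain this technique is well known [14, 16, 17], and Kontorovich and Brockwell [13] applied it to adaptive chains. Lemma 2.3(a) below is a version of those results. What we add is the passage between levels. A sample produced at time $q$ has weight $1/(p+1)$ in the occupation measure at each time $p\ge q$. Its influence on the next level is therefore controlled by Hardy's inequality [12]. The same control gives both the concentration of the whole system and the asymptotic independence of its levels.

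Section 2 studies one level with the lower levels held fixed. Section 3 proves the uniform estimate. The recursion over levels and the choice of a cut-off in that section follow [8], in shortened form. Section 4 proves the two path space estimates. No result of [8] is used.

### 1.3. Notation and conventions

We write $\mathcal P(E)$ for the probability measures on $E$, and $\mathcal B_1(E)$ for the measurable functions with $\|f\|=\sup|f|\le1$. We set $\operatorname{osc}f=\sup f-\inf f$. For a signed measure $\mu$ and a kernel $K$, put

$$\|\mu\|=\sup_{f\in\mathcal B_1}|\mu(f)|,\qquad \|K\|=\sup_x\|K(x,\cdot)\|,\qquad \beta(K)=\tfrac12\sup_{x,x'}\|K(x,\cdot)-K(x',\cdot)\|.$$

On Markov kernels, the Dobrushin coefficient $\beta$ is at most $1$, is submultiplicative, and satisfies

$$\operatorname{osc}K(f)\le\beta(K)\operatorname{osc}f,\qquad \beta(K)\le\beta(K')+\|K-K'\|.$$

If $\mu(1)=0$, then $\|\mu K\|\le\beta(K)\|\mu\|$ and $|\mu(f)|\le\frac12\|\mu\|\operatorname{osc}f$.

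The Euclidean norm of a vector $w$ is denoted by $|w|$. For a random signed measure $\mu$ and $r\ge1$, we use the seminorm

$$\rho_r(\mu)=\sup_{f\in\mathcal B_1}\mathbb E\big(|\mu(f)|^r\big)^{1/r}.$$

The Azuma–Hoeffding inequality [3] concerns a sum $\xi$ of martingale increments bounded in absolute value by constants $v_i$. It states that, for any $s\ge|v|$,

$$\mathbb P(|\xi|>t)\le2e^{-t^2/(2s^2)}\qquad\text{for all }t>0.\tag{1.1}$$

Integrating the tail shows that any random variable satisfying (1.1) also satisfies

$$\mathbb E(|\xi|^r)^{1/r}\le3s\sqrt r\qquad\text{for all }r\ge1.\tag{1.2}$$

We shall often use the bound

$$\frac1{n+1}\sum_{p=0}^n\frac1{\sqrt{p+1}}\le\frac2{\sqrt{n+1}}.\tag{1.3}$$

### 1.4. Interacting Markov chain Monte Carlo methods

To treat level $0$ like the others, let $S^{(-1)}$ be a single point and let $\Phi_0$ be the constant map $\pi^{(0)}$. For $l\ge0$ and $\mu\in\mathcal P(S^{(l-1)})$, let $M^{(l)}_\mu$ be a Markov transition on $S^{(l)}$ that leaves $\Phi_l(\mu)$ invariant.

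The algorithm produces processes $X^{(l)}=(X^{(l)}_n)_{n\ge0}$ with occupation measures

$$\eta^{(l)}_n=\frac1{n+1}\sum_{p=0}^n\delta_{X^{(l)}_p}.$$

Given all the lower levels, $X^{(l)}$ is a Markov chain with a fixed initial law $\nu_l$. Its transition from time $n$ to time $n+1$ is $M^{(l)}_{\eta^{(l-1)}_n}$. On the path space $E_m=S^{(0)}\times\cdots\times S^{(m)}$ we set

$$\overline X^m_n=(X^{(0)}_n,\dots,X^{(m)}_n),\qquad \overline\eta^{[m]}_n=\frac1{n+1}\sum_{p=0}^n\delta_{\overline X^m_p},\qquad \overline\pi^{[m]}=\pi^{(0)}\otimes\cdots\otimes\pi^{(m)}.$$

A *flow* is a sequence $\mu=(\mu_n)_{n\ge0}$ of probability measures. We identify a measure with the corresponding constant flow. The time averaged mappings act on flows by

$$\overline\Phi^{(l)}_n(\mu)=\frac1{n+1}\sum_{p=0}^n\Phi_l(\mu_p),\qquad \overline\Phi^{(k,l)}=\overline\Phi^{(k)}\circ\cdots\circ\overline\Phi^{(l)},\qquad\overline\Phi^{(l,l+1)}=\mathrm{Id}.$$

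In particular, $\overline\Phi^{(k,l+1)}(\pi^{(l)})=\pi^{(k)}$.

### 1.5. Statement of the results

The following are the standing conditions of [8]. They are required for every $l$ and all $\mu,\mu'\in\mathcal P(S^{(l-1)})$.

**(H1)** There are a positive kernel $\Gamma_l$ between spaces of bounded measurable functions and a constant $\Lambda_l<\infty$ such that

$$\big|[\Phi_l(\mu)-\Phi_l(\mu')](f)\big|\le\int\big|[\mu-\mu'](g)\big|\,\Gamma_l(f,dg),\qquad\int\|g\|\,\Gamma_l(f,dg)\le\Lambda_l\|f\|.$$

**(H2)** There are a constant $c_l<\infty$ and an integer $n_l\ge1$ such that

$$\|M^{(l)}_\mu-M^{(l)}_{\mu'}\|\le c_l\|\mu-\mu'\|,\qquad b_l:=\sup_\mu\beta\big((M^{(l)}_\mu)^{n_l}\big)<1.$$

We take $\Lambda_0=0$. As in [8], the mappings, the transitions and the integrand in (H1) are understood to be jointly measurable in their arguments. We use (H1) only through two consequences:

$$\|\Phi_l(\mu)-\Phi_l(\mu')\|\le\Lambda_l\|\mu-\mu'\|,\qquad \rho_r\big(\Phi_l(\mu)-\Phi_l(\mu')\big)\le\Lambda_l\,\rho_r(\mu-\mu').\tag{1.4}$$

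The second holds for random $\mu,\mu'$, by Minkowski's integral inequality.

The uniform estimate is proved under the additional conditions of [8, Section 5.3].

**(H3)** The constants

$$A=\sup_l\,(1+c_l)\Big(\frac{n_l}{1-b_l}\Big)^2\qquad\text{and}\qquad B=2\sup_l\Lambda_l$$

are finite. Moreover, there are $\lambda_1,\lambda_2>0$ and an integer $k_0\ge0$ such that, for all $l\ge0$, all $j\ge k_0$ and all flows $\mu,\mu'$ on $S^{(l)}$,

$$\sup_n\big\|\overline\Phi^{(l+j,l+1)}_n(\mu)-\overline\Phi^{(l+j,l+1)}_n(\mu')\big\|\le\lambda_1e^{-\lambda_2j}.$$

**Theorem 1.1.** *Assume (H1) and (H2). For every $m\ge0$ there is $\sigma_m<\infty$ such that, for all $f\in\mathcal B_1(E_m)$, $n\ge0$, $r\ge1$ and $t>0$,*

$$\mathbb E\Big(\big|[\overline\eta^{[m]}_n-\overline\pi^{[m]}](f)\big|^r\Big)^{1/r}\le3\sigma_m\sqrt{\frac r{n+1}}\tag{1.5}$$

*and*

$$\mathbb P\Big(\big|[\overline\eta^{[m]}_n-\overline\pi^{[m]}](f)\big|>t\Big)\le2\exp\Big(-\frac{(n+1)t^2}{2\sigma_m^2}\Big).\tag{1.6}$$

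*If (H3) also holds, there is a constant $C$, depending only on $A,B,k_0,\lambda_1,\lambda_2$, such that*

$$\sup_{k\ge0}\rho_r\big(\eta^{(k)}_n-\pi^{(k)}\big)\le C\sqrt r\times\begin{cases}(n+1)^{-1/2}&\text{if }B<1,\\ (n+1)^{-1/2}\,(1+\log(n+1))&\text{if }B=1,\\ (n+1)^{-\alpha/2}&\text{if }B>1,\end{cases}\tag{1.7}$$

*where $\alpha=\lambda_2/(\lambda_2+\log B)$.*

This contains all three assertions of [8, Theorem 1.1]. That theorem is phrased with $r$th moments, which are at most $2^{r-1}$ times the $\mathbb L_r$-norms above because the errors are bounded by $2$. Its strict bound on $\limsup_n n^{-1}\log\mathbb P(\cdot)$ follows from (1.6) on enlarging $\sigma_m$. The rates in (1.7) for $B\ge1$ are those of [8, Theorem 5.3]. The exponential estimate in [8] is asymptotic, and assumes that the measures $\Gamma_l(f,\cdot)$ have supports of bounded finite cardinality. Neither restriction is present in (1.6).

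The path space estimates do not follow directly from the estimates at each level. Once the other coordinates of $f$ are integrated out or evaluated, the remaining test function is random and is correlated with the occupation measure being tested. The proof of [8, Theorem 6.1] handles this by applying an estimate for one level conditionally on all the other levels, including the higher ones. That conditioning changes the law of the level in question, and we do not see how to justify the step. Here the correlation is bounded directly, in Corollary 4.2.

## 2. Time inhomogeneous Markov chains

### 2.1. Description of the model

Throughout this section we fix a level $l$ and write $c,\Lambda,b,\nu$ for $c_l,\Lambda_l,b_l,\nu_l$. For a deterministic sequence $y=(y_p)_{p\ge0}$ in $S^{(l-1)}$, set

$$\mu_p=\frac1{p+1}\sum_{q=0}^p\delta_{y_q},\qquad K_p=M^{(l)}_{\mu_p},\qquad\omega_p=\Phi_l(\mu_p),\qquad K_{p,q}=K_p\cdots K_{q-1},$$

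with $K_{p,p}=\mathrm{Id}$. Under $\mathbb E_y$, let $Z$ be the Markov chain with initial law $\nu$ and transitions $K_p$. This is the conditional law of $X^{(l)}$ given the lower levels, when $X^{(l-1)}=y$.

Since $\|\mu_p-\mu_{p-1}\|\le2/(p+1)$, we have for $p\ge1$

$$\|K_p-K_{p-1}\|\le\frac{2c}{p+1},\qquad\|\omega_p-\omega_{p-1}\|\le\frac{2\Lambda}{p+1}.\tag{2.1}$$

### 2.2. Mixing estimates

Define the integers $J=n_l\lceil2/(1-b)\rceil$ and $N=N_l=J+\lceil4cJ^2\rceil$. They do not depend on $y$. Since $J\le3n_l/(1-b)$,

$$N_l\le36\,(1+c_l)\Big(\frac{n_l}{1-b_l}\Big)^2.\tag{2.2}$$

**Lemma 2.1.** *For every $y$ and all $p,n\ge0$,*

$$\beta(K_{p,p+N})\le\frac12\qquad\text{and}\qquad\|\nu K_{0,n}-\omega_n\|\le4N\sqrt{\frac{1+\Lambda}{n+1}}.$$

*Proof.* Let $q=p+N-J$, so that $q\ge4cJ^2$. By (H2), $\beta(K_q^J)\le b^{2/(1-b)}\le e^{-2}<1/4$. Replacing the factors one at a time and using (2.1) gives

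$$\|K_{q,q+J}-K_q^J\|\le\sum_{i<J}\frac{2ci}{q+1}\le\frac14.$$

Hence $\beta(K_{p,p+N})\le\beta(K_{q,q+J})\le1/2$.

For the second bound put $\omega_{-1}=\nu$. The invariance $\omega_pK_p=\omega_p$ gives the telescoping sum

$$\omega_n-\nu K_{0,n}=\sum_{p=0}^n(\omega_p-\omega_{p-1})K_{p,n}.$$

Write $j=n-p$. Then $\beta(K_{p,n})\le2^{-\lfloor j/N\rfloor}$ and $1/(p+1)\le(j+1)/(n+1)$. Therefore

$$\|\omega_n-\nu K_{0,n}\|\le\frac{2(1+\Lambda)}{n+1}\sum_{j\ge0}(j+1)2^{-\lfloor j/N\rfloor}\le\frac{8(1+\Lambda)N^2}{n+1}.$$

The left side is also at most $2$. The geometric mean of these two bounds is the stated one. ∎

### 2.3. Bounded differences

Fix a time horizon $n$ and a vector $w=(w_0,\dots,w_n)$ with nonnegative entries.

**Definition 2.2.** A bounded measurable function of one or several paths, each indexed by the times $0,\dots,n$, is *$w$-Lipschitz* if changing a single entry with time index $p$ changes its value by at most $w_p$. For functions with values in probability measures, the change is measured in the norm $\|\cdot\|$.

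For a real function $F$ of one path in $S^{(l)}$, define

$$F^y_p(z_0,\dots,z_p)=\mathbb E_y\big(F(z_0,\dots,z_p,Z_{p+1},\dots,Z_n)\mid Z_p=z_p\big)$$

by integration against $K_p,\dots,K_{n-1}$. Set $F^y_{-1}=\mathbb E_yF(Z_0,\dots,Z_n)$. Along $Z$, these functions form the Doob martingale of $F$.

**Lemma 2.3.** *There are nonnegative vectors $d$ and $h$, depending only on $w$, $N$ and $c$, with*

$$|d|\le4N|w|\qquad\text{and}\qquad|h|\le8cN|w|,$$

*such that the following holds for every $w$-Lipschitz function $F$.*

*(a) For every $y$, the oscillation of $F^y_p$ in its last variable is at most $d_p$. Consequently $|F^y_p-F^y_{p-1}|\le d_p$ everywhere.*

*(b) The function $y\mapsto\mathbb E_yF(Z_0,\dots,Z_n)$ is $h$-Lipschitz.*

*Proof.* For $p>n$, set $w_p=d_p=0$ and $F^y_p(z_0,\dots,z_p)=F(z_0,\dots,z_n)$. For $p\le n$, define

$$d_p=2W_p+\tfrac12d_{p+N},\qquad W_p=w_p+\cdots+w_{p+N-1}.$$

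The triangle inequality gives $|d|\le2N|w|+|d|/2$, so $|d|\le4N|w|$.

(a) We use backward induction on $p$, the case $p>n$ being trivial. Let $q=p+N$. Fix $z_0,\dots,z_{p-1}$ and a point $z_*$, and put

$$\varphi(z)=F^y_q(z_0,\dots,z_{p-1},z_*,\dots,z_*,z).$$

By the induction hypothesis, $\operatorname{osc}\varphi\le d_q$. For $i<q$, the transitions from time $q$ onwards do not involve $z_i$, so changing $z_i$ changes $F^y_q$ by at most $w_i$. It follows that $|F^y_q(z_0,\dots,z_q)-\varphi(z_q)|\le W_p$. Integrating out $z_{p+1},\dots,z_q$ yields

$$\big|F^y_p(z_0,\dots,z_p)-K_{p,q}(\varphi)(z_p)\big|\le W_p.$$

By Lemma 2.1, the oscillation of $F^y_p$ in $z_p$ is therefore at most $2W_p+d_q/2=d_p$. The bound on the increments follows because $F^y_{p-1}$ is an average of $F^y_p$ over its last variable.

(b) Let $y$ and $y'$ differ only at time $q$, and let $K_p$ and $K'_p$ be the corresponding transitions. Then $K_p=K'_p$ for $p<q$, and $\|K_p-K'_p\|\le2c/(p+1)$ for $p\ge q$. Telescoping $F^{y'}_p(Z_0,\dots,Z_p)$ from $p=0$ to $p=n$ under $\mathbb E_y$ gives

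$$\mathbb E_yF-\mathbb E_{y'}F=\sum_{p=0}^{n-1}\mathbb E_y\int[K_p-K'_p](Z_p,dz)\,F^{y'}_{p+1}(Z_0,\dots,Z_p,z).$$

By (a), the absolute value of this difference is at most

$$h_q:=c\sum_{p=q}^{n}\frac{d_{p+1}}{p+1}.$$

The bound on $|h|$ is the dual form of Hardy's inequality. With $h_{n+1}=0$, summation by parts and the Cauchy–Schwarz inequality give

$$|h|^2=\sum_{q=0}^n(q+1)(h_q^2-h_{q+1}^2)=c\sum_{q=0}^nd_{q+1}(h_q+h_{q+1})\le2c\,|d|\,|h|.$$

Hence $|h|\le2c|d|\le8cN|w|$. ∎

## 3. Asymptotic analysis

### 3.1. Mean error bounds at a fixed level

Set $\varepsilon_l=32N_l\sqrt{1+\Lambda_l}$.

**Proposition 3.1.** *For all $-1\le l\le k$, $n\ge0$ and $r\ge1$,*

$$\rho_r\Big(\eta^{(k)}_n-\overline\Phi^{(k,l+1)}_n(\eta^{(l)})\Big)\le\sqrt{\frac r{n+1}}\;\sum_{i=l+1}^k\varepsilon_i\prod_{i<j\le k}2\Lambda_j.$$

*Proof.* We use induction on $k$. Both sides vanish when $k=l$.

Let $k>l$ and $f\in\mathcal B_1(S^{(k)})$, and condition on the levels below $k$. As a function of level $k$, the average $\eta^{(k)}_n(f)$ is $w$-Lipschitz with $w_p=2/(n+1)$, so $|w|=2/\sqrt{n+1}$. By Lemma 2.3(a), (1.1) and (1.2), its $\mathbb L_r$-distance from its conditional mean is at most $24N_k\sqrt{r/(n+1)}$. By Lemma 2.1 and (1.3), that conditional mean is within $8N_k\sqrt{(1+\Lambda_k)/(n+1)}$ of $\overline\Phi^{(k)}_n(\eta^{(k-1)})(f)$. Thus

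$$\rho_r\Big(\eta^{(k)}_n-\overline\Phi^{(k)}_n(\eta^{(k-1)})\Big)\le\varepsilon_k\sqrt{\frac r{n+1}}.$$

Next, suppose that two random flows satisfy $\rho_r(\mu_p-\mu'_p)\le a/\sqrt{p+1}$ for all $p$. Then (1.4) and (1.3) give

$$\rho_r\Big(\overline\Phi^{(k)}_n(\mu)-\overline\Phi^{(k)}_n(\mu')\Big)\le\frac{2\Lambda_ka}{\sqrt{n+1}}.$$

Apply this to $\mu=\eta^{(k-1)}$ and $\mu'=\overline\Phi^{(k-1,l+1)}(\eta^{(l)})$, with $a$ supplied by the induction hypothesis. Adding the last two displays completes the induction. ∎

For $l=-1$, the flow $\overline\Phi^{(k,0)}(\eta^{(-1)})$ is the constant flow $\pi^{(k)}$. We obtain

$$\rho_r\big(\eta^{(k)}_n-\pi^{(k)}\big)\le\gamma_k\sqrt{\frac r{n+1}},\qquad\gamma_k:=\sum_{i=0}^k\varepsilon_i\prod_{i<j\le k}2\Lambda_j.\tag{3.1}$$

### 3.2. Uniform convergence

*Proof of (1.7).* By (2.2) and (H3), $\varepsilon:=\sup_l\varepsilon_l$ is bounded in terms of $A$ and $B$.

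Fix $j\ge k_0$. If $k\ge j$, take $l=k-j$ in Proposition 3.1. By (H3), $\overline\Phi^{(k,l+1)}_n(\eta^{(l)})$ is within $\lambda_1e^{-\lambda_2j}$ of $\overline\Phi^{(k,l+1)}_n(\pi^{(l)})=\pi^{(k)}$ in total variation. If $k<j$, use (3.1) instead. In both cases,

$$\rho_r\big(\eta^{(k)}_n-\pi^{(k)}\big)\le\varepsilon\sqrt{\frac r{n+1}}\;\sum_{i=0}^{j-1}B^i+\lambda_1e^{-\lambda_2j}.$$

If $B<1$, let $j\to\infty$. If $B\ge1$, choose

$$j=k_0+\Big\lceil\frac{\log(n+1)}{2(\lambda_2+\log B)}\Big\rceil.$$

With $\alpha=\lambda_2/(\lambda_2+\log B)$, this choice gives

$$e^{-\lambda_2j}\le(n+1)^{-\alpha/2},\qquad\frac{B^j}{\sqrt{n+1}}\le B^{k_0+1}(n+1)^{-\alpha/2}.$$

The sum $\sum_{i<j}B^i$ equals $j$ when $B=1$ and is at most $B^j/(B-1)$ when $B>1$. This proves (1.7). ∎

## 4. Path space models

### 4.1. A martingale for the whole array

Fix $m$ and $n$, and consider the array $(X^{(l)}_p)_{0\le l\le m,\,0\le p\le n}$. List its $I=(m+1)(n+1)$ entries level by level, starting from level $0$, and in increasing time within each level. Given its predecessors in this list, each entry is drawn from an initial law $\nu_l$ or from one of the transitions of Section 2.

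For a bounded measurable function $F$ of the array, let $F_{[i]}$ be the function of the first $i$ entries obtained by integrating out the others against these kernels. Then $F_{[0]}=\mathbb EF$ and $F_{[I]}=F$, and the $F_{[i]}$ evaluated on the array form a martingale.

**Proposition 4.1.** *There is a constant $\kappa_m<\infty$, independent of $n$, with the following property. For every $w$ there is a vector $v=(v_1,\dots,v_I)$ with $|v|\le\kappa_m|w|$ such that every $w$-Lipschitz function $F$ of the array satisfies $|F_{[i]}-F_{[i-1]}|\le v_i$ everywhere, for all $i$.*

*Proof.* We use induction on $m$, starting from the empty array with $\kappa_{-1}=0$. Write the array as $(x,z)$, where $z$ is level $m$ and $x$ consists of the lower levels. Let $y$ be level $m-1$ of $x$. Take $d$ and $h$ from Lemma 2.3 at level $m$.

By Lemma 2.3(a) applied to $F(x,\cdot)$, the increments belonging to level $m$ are bounded by $d_0,\dots,d_n$. The other increments are those of $G(x)=\mathbb E_yF(x,Z)$. If $x$ and $x'$ differ in a single entry with time index $q$, then Lemma 2.3(b) gives

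$$|G(x)-G(x')|\le\mathbb E_y|F(x,Z)-F(x',Z)|+\big|\mathbb E_yF(x',Z)-\mathbb E_{y'}F(x',Z)\big|\le w_q+h_q.$$

So $G$ is $(w+h)$-Lipschitz, and the induction hypothesis applies to it. We may take

$$\kappa_m^2=16N_m^2+(1+8c_mN_m)^2\kappa_{m-1}^2.\qquad∎$$

The next statement is a measure-valued form of the orthogonality argument behind the Efron–Stein inequality [10].

**Corollary 4.2.** *Let $U$ and $V$ be functions of the array with values in the probability measures on two measurable spaces. If $U$ is $w$-Lipschitz and $V$ is $w'$-Lipschitz, then*

$$\|\mathbb E(U\otimes V)-\mathbb EU\otimes\mathbb EV\|\le\kappa_m^2\,|w|\,|w'|.$$

*Proof.* Define the probability measures $U_{[i]}$ by $U_{[i]}(g)=(U(g))_{[i]}$, and put $\Delta_iU=U_{[i]}-U_{[i-1]}$. Use the same notation for $V$.

For every $g\in\mathcal B_1$, the function $U(g)$ is $w$-Lipschitz. The vector $v$ of Proposition 4.1 does not depend on $g$, so $\|\Delta_iU\|\le v_i$. Likewise $\|\Delta_iV\|\le v'_i$, with $|v'|\le\kappa_m|w'|$. Now

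$$U_{[i]}\otimes V_{[i]}-U_{[i-1]}\otimes V_{[i-1]}=\Delta_iU\otimes V_{[i-1]}+U_{[i-1]}\otimes\Delta_iV+\Delta_iU\otimes\Delta_iV.$$

Integrating out the $i$th entry annihilates the first two terms on the right. Indeed, $U_{[i-1]}$ and $V_{[i-1]}$ do not depend on that entry, while $\Delta_iU$ and $\Delta_iV$ integrate to the zero measure. The third term has norm at most $v_iv'_i$. Take expectations, sum over $i$, and apply the Cauchy–Schwarz inequality. ∎

### 4.2. Asymptotic independence of the levels

**Proposition 4.3.** *For every $m\ge0$ there is $a_m<\infty$ such that, for all $n\ge0$,*

$$\big\|\operatorname{Law}(\overline X^m_n)-\overline\pi^{[m]}\big\|\le\frac{a_m}{\sqrt{n+1}}.$$

*Proof.* For $m=0$ this is Lemma 2.1. For $m\ge1$ we argue by induction. Consider the following functions of the levels $0,\dots,m-1$:

$$U=\delta_{\overline X^{m-1}_n},\qquad V=\Phi_m(\eta^{(m-1)}_n).$$

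Conditioning on these levels and applying Lemma 2.1 at level $m$ gives

$$\big\|\operatorname{Law}(\overline X^m_n)-\mathbb E(U\otimes V)\big\|\le\frac{4N_m\sqrt{1+\Lambda_m}}{\sqrt{n+1}}.$$

The function $U$ is $w$-Lipschitz with $w=(0,\dots,0,2)$. By (1.4), $V$ is $w'$-Lipschitz with $w'_p=2\Lambda_m/(n+1)$. Corollary 4.2 therefore gives

$$\|\mathbb E(U\otimes V)-\mathbb EU\otimes\mathbb EV\|\le\frac{4\Lambda_m\kappa_{m-1}^2}{\sqrt{n+1}}.$$

Finally, $\mathbb EU=\operatorname{Law}(\overline X^{m-1}_n)$. The induction hypothesis, (1.4) and (3.1) yield

$$\big\|\mathbb EU\otimes\mathbb EV-\overline\pi^{[m]}\big\|\le\big\|\mathbb EU-\overline\pi^{[m-1]}\big\|+\rho_1\big(V-\pi^{(m)}\big)\le\frac{a_{m-1}+\Lambda_m\gamma_{m-1}}{\sqrt{n+1}}.$$

Adding the three bounds completes the induction. ∎

### 4.3. Concentration and mean error bounds

*Proof of (1.5) and (1.6).* The function $F=\overline\eta^{[m]}_n(f)$ of the array is $w$-Lipschitz with $w_p=2/(n+1)$. By Proposition 4.1 and (1.1),

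$$\mathbb P\big(|F-\mathbb EF|>t/2\big)\le2\exp\Big(-\frac{(n+1)t^2}{32\kappa_m^2}\Big).$$

By Proposition 4.3 and (1.3),

$$\big|\mathbb EF-\overline\pi^{[m]}(f)\big|\le\frac{2a_m}{\sqrt{n+1}}.$$

Take $\sigma_m=4\max(a_m,\kappa_m)$. If $t\sqrt{n+1}\ge4a_m$, the bias is at most $t/2$, and (1.6) follows from the first display. Otherwise the right side of (1.6) is at least $2e^{-1/2}>1$, so (1.6) holds trivially. The bound (1.5) follows from (1.6) by (1.2). This completes the proof of Theorem 1.1. ∎

## References

[1] Andrieu, C. and Moulines, É. (2006). On the ergodicity properties of some adaptive MCMC algorithms. *Ann. Appl. Probab.* **16** 1462–1505.

[2] Atchadé, Y. and Wang, Y. (2012). On the convergence rates of some adaptive Markov chain Monte Carlo algorithms. arXiv:1207.6779.

[3] Azuma, K. (1967). Weighted sums of certain dependent random variables. *Tôhoku Math. J.* **19** 357–367.

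[4] Bercu, B., Del Moral, P. and Doucet, A. (2009). A functional central limit theorem for a class of interacting Markov chain Monte Carlo methods. *Electron. J. Probab.* **14** 2130–2155.

[5] Bercu, B., Del Moral, P. and Doucet, A. (2012). Fluctuations of interacting Markov chain Monte Carlo methods. *Stochastic Process. Appl.* **122** 1304–1331.

[6] Brockwell, A., Del Moral, P. and Doucet, A. (2010). Sequentially interacting Markov chain Monte Carlo methods. *Ann. Statist.* **38** 3387–3411.

[7] Del Moral, P. (2004). *Feynman–Kac Formulae: Genealogical and Interacting Particle Systems with Applications.* Springer, New York.

[8] Del Moral, P. and Doucet, A. (2010). Interacting Markov chain Monte Carlo methods for solving nonlinear measure-valued equations. *Ann. Appl. Probab.* **20** 593–639.

[9] Del Moral, P. and Miclo, L. (2004). On convergence of chains with occupational self-interactions. *Proc. R. Soc. Lond. A* **460** 325–346.

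[10] Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.* **9** 586–596.

[11] Fort, G., Moulines, E. and Priouret, P. (2011). Convergence of adaptive and interacting Markov chain Monte Carlo algorithms. *Ann. Statist.* **39** 3262–3289.

[12] Hardy, G. H., Littlewood, J. E. and Pólya, G. (1952). *Inequalities*, 2nd ed. Cambridge Univ. Press.

[13] Kontorovich, A. and Brockwell, A. (2008). A strong law of large numbers for strongly mixing processes. arXiv:0807.4665.

[14] Kontorovich, L. and Ramanan, K. (2008). Concentration inequalities for dependent random variables via the martingale method. *Ann. Probab.* **36** 2126–2158.

[15] Laitinen, P. and Vihola, M. (2024). An invitation to adaptive Markov chain Monte Carlo convergence theory. arXiv:2408.14903.

[16] Marton, K. (1996). A measure concentration inequality for contracting Markov chains. *Geom. Funct. Anal.* **6** 556–571.

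[17] Paulin, D. (2015). Concentration inequalities for Markov chains by Marton couplings and spectral methods. *Electron. J. Probab.* **20**, no. 79.
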